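\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\sG}{\mathsf G}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Wk}{\mathrm{W}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rem}{\medskip\noindent{\it Remark.} }

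\title{Norm Approximation for the Dynamics of Almost-Bosonic Anyons\\ around the Chern--Simons--Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time evolution of $N$ anyons in the almost-bosonic regime. The statistics parameter is $\beta/N$, the flux radius lies between $e^{-\omega N}$ and $N^{-1/3}$, and the spin coupling may have either sign. We prove that the many-body wave function stays within $N^{-1/6+\eps}$, in $L^2(\R^{2N})$, of a projected quasi-free state. The condensate solves the Chern--Simons--Schr\"odinger equation with a renormalized contact term, and the pair excitations solve a Riccati equation. Every real contact coupling occurs. In particular, we derive the self-dual equation of Jackiw and Pi, and the focusing equation for as long as its solution is smooth. The total flux is arbitrary, product initial data are allowed, and no stability of the Hamiltonian is needed. A central limit theorem for bounded one-particle observables follows.
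\end{abstract}

\section{Introduction}

In the almost-bosonic regime, $N$ anyons in the plane have statistics parameter $\alpha=\beta/N$, so that their total flux $2\pi\beta$ is of order one. In the magnetic gauge they are bosons, each carrying a flux $2\pi\alpha$ spread over a disc of radius $R$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\Big(-i\nabla_j+\alpha\sum_{k\ne j}\ba_R(x_j-x_k)\Big)^2+\alpha\sum_{j\ne k}v_R(x_j-x_k),
\end{equation}
where the last sum runs over ordered pairs, and
\[
\ba_R(x)=\frac{x^\perp}{\max(|x|,R)^2},\qquad v_R=\frac g2\,\mathrm{curl}\,\ba_R=\frac{g}{R^2}\,\one(|x|\le R).
\]
The number $g\in\R$ couples the spin of a particle to the flux of the others. The values $g=\pm2$ give Pauli operators, and $g=0$ gives spinless anyons. The operator $H_N$ is self-adjoint on the symmetric functions in $H^2(\R^{2N})$.

For large $N$ and small $R$, the gas is expected to be described by the Chern--Simons--Schr\"odinger functional
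\begin{equation}\label{eq:E}
\cE(\ph)=\int\big|(-i\nabla+\beta\,\ba*|\ph|^2)\ph\big|^2+2\pi\beta\lambda\int|\ph|^4,\qquad \ba(x)=\frac{x^\perp}{|x|^2}.
\end{equation}
For the ground state energy of the trapped spinless gas this was proved, with $\lambda=0$, by Lundholm and Rougerie \cite{LR}. The range of admissible radii was enlarged in \cite{Gi,Vi}. When $R$ is exponentially small in $N$, the terms $\alpha^2|\ba_R|^2$ in \eqref{eq:H} contribute at leading order, and so do the correlations that they create. Ataei, Lundholm and Girardot \cite{ALG} computed the energy of Jastrow trial states for $g\ge0$. They found \eqref{eq:E} with $\lambda$ equal to the limit of
\begin{equation}\label{eq:lambda}
\lambda_N=\frac{\frac g2+\tanh(\alpha\log(1/R))}{1+\frac g2\tanh(\alpha\log(1/R))},
\end{equation}
and they conjectured that this formula remains valid for negative $g$, as long as the denominator is positive.

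After the trap is removed, the condensate should follow the Hamiltonian flow of \eqref{eq:E}. This is the Chern--Simons--Schr\"odinger equation
\begin{equation}\label{eq:CSS}
i\partial_t\ph_t=h_t\ph_t,\qquad h_t=(-i\nabla+\bA_t)^2-2\beta\,\ba*\bJ_t+4\pi\beta\lambda\rho_t ,
\end{equation}
where $\ba*\bJ=\ba_1*\bJ_1+\ba_2*\bJ_2$ and
\[
\rho_t=|\ph_t|^2,\qquad \bA_t=\beta\,\ba*\rho_t,\qquad \bd_t=(-i\nabla+\bA_t)\ph_t,\qquad \bJ_t=\mathrm{Re}\,\bar\ph_t\bd_t .
\]
Jackiw and Pi \cite{JP} introduced \eqref{eq:CSS} as the classical limit of the anyon gas. They discovered its solitons at the attractive, self-dual coupling $\lambda=-1$, and for $\lambda<-1$ solutions can blow up \cite{BBS}. The first derivation of \eqref{eq:CSS} from the many-body evolution is due to Girardot and Lee \cite{GL}. It covers $g=0$, small $\beta$, short times and $R\gtrsim(\log N)^{-1/2+\eps}$, and it gives $\lambda=0$. The recent preprint \cite{GPA} reaches exponentially small radii. It shows that condensation persists and that the condensate solves \eqref{eq:CSS}, with the contact term generated by the pair correlations.

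These results concern reduced density matrices. They leave the state of $o(N)$ particles undetermined, so they identify neither the wave function nor the fluctuations of observables. For ordinary bosons, approximations in norm are known in the mean-field regime \cite{He,GMM,LNS}, for more singular scalings \cite{BCS}, and for a range of attractive two-dimensional gases \cite{BDN}. Caraci, Oldenburg and Schlein \cite{COS} obtained one in the three-dimensional Gross--Pitaevskii regime. To our knowledge, the literature contains no norm approximation for an anyon gas, and no derivation of \eqref{eq:CSS} with attractive coupling.

Here we solve both problems. We approximate $e^{-iH_Nt}$ in norm on quasi-free initial data, for every $\beta>0$, for radii down to $e^{-\omega N}$, and for the whole range of $g$ proposed in \cite{ALG}.

The guiding idea comes from \cite{COS}. A quasi-free vector can be close to the true solution and still be far from solving the Schr\"odinger equation. One therefore dresses it with correlations, including a term cubic in creation and annihilation operators, which repair the equation and hardly change the vector. The dressing is removed after the comparison. In \cite{COS}, the remaining error is estimated with energy bounds on the true solution, which use the positivity of the interaction. We have no such bounds: if $g$ is very negative, the spectrum of $H_N$ reaches down to $-cNR^{-2}$. We therefore construct a dressing whose error is small in $L^2$, so that only the unitarity of $e^{-iH_Nt}$ is needed. It has three parts.

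First, a Jastrow factor removes the two-body singularity. This non-unitary conjugation is familiar from anyon perturbation theory \cite{Ou,Ma}, and the factor is essentially that of \cite{ALG}. Second, a cubic term removes the three-body singularity, which leaves an error of size $(N^{-1}\log(1/R))^{1/2}$ and so is of order one for exponentially small radii. Third, a cutoff discards the rare configurations on which an attractive Jastrow factor is large.

\section{Setting and Main Results}

We fix $\beta>0$, $g\in\R$ and $\omega>0$, and we let $R=R_N$ satisfy
\begin{equation}\label{eq:ass}
1+\frac g2\tanh(\beta\omega)>0,\qquad e^{-\omega N}\le R\le N^{-1/3}.
\end{equation}
The first condition is automatic if $g\ge-2$. It holds for any $g$ if $\omega$ is small enough.

We identify operators on $L^2(\R^2)$ with their kernels, and functions with multiplication operators. We write $k^T$ for the transpose, $\bar k$ for the complex conjugate kernel, $\|k\|$ for the $L^2$ norm of the kernel and $\|k\|_\op$ for the operator norm. A kernel is symmetric if $k^T=k$.

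Let $\sG$ be convolution with $\ba$. The linearization of \eqref{eq:CSS} around $\ph_t$ is $i\partial_t\eta=(h_t+A_t)\eta+B_t\bar\eta$, with the bounded operators
\begin{equation}\label{eq:AB}
\begin{split}
A_t&=2\beta\big(\bd_t\cdot\sG\,\bar\ph_t-\ph_t\,\sG\cdot\bar\bd_t\big)-2\beta^2\ph_t\,\sG\cdot\rho_t\,\sG\,\bar\ph_t+4\pi\beta\lambda\rho_t,\\
B_t&=2\beta\big(\bd_t\cdot\sG\,\ph_t-\ph_t\,\sG\cdot\bd_t\big)-2\beta^2\ph_t\,\sG\cdot\rho_t\,\sG\,\ph_t+4\pi\beta\lambda\ph_t^2 .
\end{split}
\end{equation}
As in \cite{GMM}, we describe pair excitations by a symmetric kernel. It solves the Riccati equation
\begin{equation}\label{eq:Ric}
i\partial_tk_t=(h_t+A_t)k_t+k_t(h_t+A_t)^T+B_t+k_t\bar B_tk_t ,
\end{equation}
understood in $H^{-2}(\R^4)$ because the kernel of $B_t$ contains a delta function.

On the bosonic Fock space over $L^2(\R^2)$, let $\Omega$ be the vacuum, $\cN$ the number operator, $P_N$ the projection onto $N$ particles, and $W(f)=e^{a^*(f)-a(f)}$. For normalized $\ph$ and a symmetric $k\in L^2(\R^4)$ with $\|k\|_\op<1$, we set
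\[
\xi[k]=\exp\Big(\frac12\int k(x,y)a_x^*a_y^*\,dxdy\Big)\Omega,\qquad \Pi_\ph=d_NP_NW(\sqrt N\ph),\qquad d_N^2=\frac{N!\,e^N}{N^N}.
\]
The projection of coherent states onto $N$ particles is taken from \cite{RS}. Note that $d_N^2/\sqrt{2\pi N}\to1$. Our approximating wave functions are
\[
\Psi_N[\ph,k]=\Pi_\ph\xi[k]\,/\,\|\Pi_\ph\xi[k]\| .
\]
The denominator is bounded below for large $N$ by Lemma \ref{lm:proj}. For $k=0$ we get $\Psi_N[\ph,0]=\ph^{\otimes N}$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:ass} and fix $T,M>0$. Let $|\lambda-\lambda_N|\le MN^{-2/3}$, and let $\ph\in C([0,T];H^8(\R^2))$ solve \eqref{eq:CSS} with $\|\ph_t\|=1$ and $\|\ph_t\|_{H^8}\le M$. Let $k_0$ be symmetric, with $\|k_0\|_\op<1$ and $k_0\in H^s(\R^4)$ for all $s<1$.

Then \eqref{eq:Ric} has a unique solution $k\in C([0,T];L^2(\R^4))$ with datum $k_0$, and $\|k_t\|_\op<1$. There are real phases $\vartheta_N(t)$ such that, for every $\eps>0$, all $t\in[0,T]$ and all large $N$,
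\begin{equation}\label{eq:main}
\big\|e^{-iH_Nt}\Psi_N[\ph_0,k_0]-e^{i\vartheta_N(t)}\Psi_N[\ph_t,k_t]\big\|\le CN^{-1/6+\eps}.
\end{equation}
The constant $C$ depends only on $\beta,g,\omega,T,M,k_0$ and $\eps$.
\end{theorem}

\Rem The coupling $\lambda$ and the solution $\ph$ may depend on $N$, so $\lambda=\lambda_N$ is always allowed. In the following cases $\lambda$ can be taken independent of $N$.
\begin{itemize}
\item If $e^{-N^{1/3}}\le R\le N^{-1/3}$, take $\lambda=g/2$. This yields every real coupling.
\item If $R=e^{-\omega N}$, then $\lambda_N$ is constant. For $g=0$ it equals $\tanh(\beta\omega)$.
\item If $g=\pm2$, then $\lambda_N=\pm1$ for every $R$. The case $g=-2$ is the self-dual equation.
\end{itemize}

\Rem Equation \eqref{eq:CSS} is locally well-posed in $H^s$ for every $s\ge1$, and globally so if $\lambda>0$ \cite{Lim}. Hence the theorem applies to any normalized $\ph_0\in H^8$, and $T$ can be any time before the solution leaves $H^8$. For $\beta=2$ and $g=-2$, it applies for all $T$ to the static Jackiw--Pi soliton $\ph(x)=\pi^{-1/2}(1+|x|^2)^{-1}$.

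\Rem The class of kernels $k_0$ contains $k_0=0$, and also kernels with the logarithmic singularity that describes pair correlations. We do not claim that the exponent $1/6$ is optimal, and we do not treat $R=0$ or $R>N^{-1/3}$.

\medskip
The norm approximation determines the depletion to leading order in the sense of reduced densities, and also the fluctuations of observables. Put
\[
\cV_k(f)=\big\|(1-k\bar k)^{-1/2}(f+k\bar f)\big\|^2 .
\]

\begin{theorem}\label{th:clt}
In the setting of Theorem \ref{th:main}, let $\psi_{N,t}=e^{-iH_Nt}\Psi_N[\ph_0,k_0]$, and let $\gamma_{N,t}$ be its one-particle density matrix, with trace one. Then
\[
1-\langle\ph_t,\gamma_{N,t}\ph_t\rangle\le CN^{-1/3+\eps}.
\]
For a bounded self-adjoint operator $O$ on $L^2(\R^2)$, let
\[
\cO_{N,t}=\frac1{\sqrt N}\sum_{j=1}^N\big(O_j-\langle\ph_t,O\ph_t\rangle\big),\qquad \sigma_t^2=\min_{y\in\R}\cV_{k_t}\big((O-y)\ph_t\big).
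\]
Then $\langle\psi_{N,t},e^{is\cO_{N,t}}\psi_{N,t}\rangle-e^{-s^2\sigma_t^2/2}\to0$ for every $s\in\R$, uniformly on $[0,T]$. In particular, if $\ph$ does not depend on $N$, the law of $\cO_{N,t}$ converges to a centered Gaussian with variance $\sigma_t^2$.
\end{theorem}

For bosons, central limit theorems of this type go back to \cite{BAKS}; see also \cite{COS}.

From now on $N$ is large, $C$ is independent of $N$, and $X\lesssim Y$ means that $X\le C_\eps N^\eps Y$ for every $\eps>0$. We write $x_{jk}=x_j-x_k$, and we often omit the index $t$.

\section{Fluctuation Dynamics}

We work with three lengths,
\[
\ell=N^{-1/3},\qquad \ell_0=N^{-3},\qquad \ell_1=N^{-50}.
\]
Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\delta_\ell(x)=-\chi'(|x|/\ell)/(2\pi\ell|x|)$ is a smooth radial probability density. Let $D_\ell$ be convolution with $\delta_\ell$, let $D_0=1$, and put
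\[
B_{\ell}=B+4\pi\beta\lambda\,\ph\,(D_\ell-1)\,\ph .
\]

We begin with the Jastrow factor. Let $\tau(r)$, $0<r\le1$, be the solution of
\begin{equation}\label{eq:tau}
r\tau'=r^2\big(v_R+\alpha|\ba_R|^2\big)-\alpha\tau^2,\qquad \tau(r)=O(r^2)\ \text{ as }r\to0 .
\end{equation}
This is the zero-energy two-body equation, written for $\tau=rf'/(\alpha f)$. It is solved in Lemma \ref{lm:scat}. Define
\[
K(x)=\int_{|x|}^\infty\tau(r)\chi(r/\ell)\frac{dr}r,\qquad J=\prod_{j<k}e^{-\alpha K(x_{jk})},\qquad \bb=\ba_R+i\nabla K .
\]
Conjugation with $J$ replaces $\ba_R$ by $\bb$ in \eqref{eq:H}. Since $\bb$ is odd, expanding the square gives
\begin{equation}\label{eq:Ht}
\widetilde H:=J^{-1}H_NJ=\sum_j-\Delta_j+\frac1N\sum_{j\ne k}T^{(2)}_{jk}+\frac1{N^2}\sum_{j,k,l\text{ distinct}}T^{(3)}_{jkl},
\end{equation}
where, with $\bb_{jk}=\bb(x_{jk})$ and the bilinear dot product,
\begin{align*}
T^{(2)}&=\beta\big[-i\,\bb_{12}\cdot(\nabla_1-\nabla_2)+U(x_{12})\big],\qquad U=\Delta K+\alpha\big(|\ba_R|^2-|\nabla K|^2\big)+v_R,\\
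T^{(3)}&=\frac{\beta^2}3\big[\bb_{12}\cdot\bb_{13}+\bb_{21}\cdot\bb_{23}+\bb_{31}\cdot\bb_{32}\big].
\end{align*}
By \eqref{eq:tau}, the potential $U$ vanishes for $|x|<\ell$. We extend \eqref{eq:Ht} to the whole Fock space, keeping the coefficients $1/N$ and $1/N^2$ fixed.

We need some Fock space notation. Let $\cK=d\Gamma(-\Delta)$ and
\[
\|\zeta\|_{s,r}=\|(\cN+1)^r(1+\cK)^{s/2}\zeta\| .
\]
If $T$ maps symmetric functions of $q\le3$ variables to symmetric functions of $p\le3$ variables, its Wick operator is
\[
T^\Wk=\int T(x_1,\dots,x_p;y_1,\dots,y_q)\,a^*_{x_1}\cdots a^*_{x_p}a_{y_1}\cdots a_{y_q}.
\]
For $q=0$, $T$ is a function, and for $p=0$ it is a linear functional. On the $n$-particle sector, $T^\Wk$ is the symmetrization of $T\otimes1$ times a number bounded by $C(n+1)^{(p+q)/2}$. Consequently
\begin{equation}\label{eq:wick}
\|Tf\|\le c\|f\|_{H^s}+c'\|f\|_{H^{s'}}\quad\Longrightarrow\quad\|T^\Wk\zeta\|_{0,r}\le C_r\big(c\|\zeta\|_{s,r+3}+c'\|\zeta\|_{s',r+3}\big).
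\end{equation}
Put $W_t=W(\sqrt N\ph_t)$ and $\Pi_t=\Pi_{\ph_t}$. Since $W^*a_xW=a_x+\sqrt N\ph(x)$, an $m$-body operator $T$ satisfies
\begin{equation}\label{eq:shift}
N^{1-m}\,W^*T^\Wk W=\sum_{p,q=0}^m\binom mp\binom mqN^{1-\frac{p+q}2}\,T_{p,q}^\Wk .
\end{equation}
Here $T_{p,q}f$ is obtained by applying $T$ to the symmetrization of $f\otimes\ph^{\otimes(m-q)}$ and integrating $m-p$ variables against $\bar\ph$.

Call a symmetric kernel $k$ \emph{admissible} if $\|k\|_\op\le\theta$ and $\|k\|\le C_*$. The constants $\theta<1$ and $C_*$ are independent of $N$ and will be supplied by Prop.~\ref{prop:ric}. With $k_x=k(x,\cdot)$, we have
\begin{equation}\label{eq:axi}
a_x\xi[k]=a^*(k_x)\xi[k],\qquad d\Gamma(L)\xi[k]=\tfrac12\big(Lk+(Lk)^T\big)^\Wk\xi[k]
\end{equation}
for any one-particle operator $L$ with $Lk\in L^2$. The standard identity $\|z^{\cN/2}\xi[k]\|^2=\det(1-z^2k\bar k)^{-1/2}$, for $1\le z<1/\theta$, bounds all moments of $\cN$. Combining it with \eqref{eq:axi}, and differentiating along the segment from $k$ to $k'$, we find for admissible $k,k'$ that
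\begin{equation}\label{eq:gauss}
\|\xi[k]\|_{s,r}\le C_r(1+\|k\|_{H^s})\quad(s=0,1,2),\qquad \|\xi[k]-\xi[k']\|_{0,r}\le C_r\|k-k'\| .
\end{equation}

The first lemma, proved in Section \ref{sec:clt}, transfers estimates from the Fock space to the $N$-particle sector. Part i) is a variant of an estimate in \cite{CLS}.

\begin{lemma}\label{lm:proj}
Let $\|\ph\|=1$.
\begin{itemize}
\item[i)] We have $\|\Pi_\ph\zeta\|\le C\|\zeta\|_{0,1}$.
\item[ii)] Let $O$ be bounded and self-adjoint, $\cO=N^{-1/2}\sum_j(O_j-\langle\ph,O\ph\rangle)$, and $\sigma^2=\min_{y\in\R}\cV_k((O-y)\ph)$. For fixed $s$, uniformly in $\ph$ and in admissible $k$,
\[
\langle\Pi_\ph\xi[k],e^{is\cO}\Pi_\ph\xi[k]\rangle=\|\xi[k]\|^2\,\cV_k(\ph)^{-1/2}e^{-s^2\sigma^2/2}+o(1).
\]
In particular, $\|\Pi_\ph\xi[k]\|\ge1/C$ for large $N$.
\end{itemize}
\end{lemma}

Because $\widetilde H$ conserves the number of particles,
\begin{equation}\label{eq:fluct}
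(i\partial_t-\widetilde H)\Pi_t\zeta_t=\Pi_t(i\partial_t-\cG_t)\zeta_t,\qquad \cG_t=W_t^*\widetilde HW_t-W_t^*(i\partial_tW_t).
\end{equation}
The next proposition, proved in Section \ref{sec:gen}, describes the generator $\cG_t$. We set $w_t=T^{(3)}\ph_t^{\otimes3}$.

\begin{prop}\label{prop:gen}
Under the assumptions of Theorem \ref{th:main},
\[
\cG=c_0+\sqrt N\big(a^*(f_+)+a(f_-)\big)+\cQ+N^{-1/2}w^\Wk+\cR,\qquad \cQ=d\Gamma(h+A+E)+\tfrac12\widetilde B^\Wk+\tfrac12\widetilde C^\Wk .
\]
Here $c_0$ is a complex number, $\widetilde B\in L^2(\R^4)$, and $\widetilde C$ is a linear functional on symmetric two-particle functions. All terms depend continuously on $t$, and the following bounds hold.
\begin{itemize}
\item[i)] We have $\|f_\pm\|\lesssim\ell^2$, $\|E\eta\|\lesssim\ell\|\eta\|_{H^1}$ and $\|\widetilde B-B_\ell\|\lesssim\ell$. With $\eta_1\otimes_s\eta_2=\frac12(\eta_1\otimes\eta_2+\eta_2\otimes\eta_1)$,
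\[
\Big|\widetilde C(\eta_1\otimes_s\eta_2)-\int\eta_1\bar B_\ell\eta_2\Big|\lesssim\ell\big(\|\eta_1\|_{H^1}\|\eta_2\|+\|\eta_1\|\|\eta_2\|_{H^1}\big).
\]
\item[ii)] We have $|c_0|\le CN$, $|\widetilde C(f)|\le CN\|f\|_{H^{3/2}}$ and $\|(\cQ-\cK)\zeta\|_{0,r}\le C_rN\|\zeta\|_{3/2,r+3}$.
\item[iii)] We have $\|\cR\zeta\|_{0,r}\lesssim N^{-1/2}\big(\|\zeta\|_{2,r+3}+\ell^{-1}\|\zeta\|_{1,r+3}\big)$.
\end{itemize}
\end{prop}

If $\tau$ is negative, $J$ is very large on configurations with many close particles. To cut these off, let $K_1=(1-\chi(|x|/\ell_0))K$ and
\[
m_t=\frac{N\beta}2\int\rho_t\,(K_1*\rho_t),\qquad X_t=m_t-\alpha\sum_{j<k}K_1(x_{jk}),\qquad Z=\sum_{j<k}\chi\Big(\frac{|x_{jk}|}{2\ell_0}\Big).
\]
With $n_0=41$, define
\[
F_t=e^{m_t}J,\qquad \Theta_t=\chi(X_t^2)\,\chi(Z/n_0^2).
\]
The following lemma is proved in Section \ref{sec:cut}.

\begin{lemma}\label{lm:cut}
We have $F_t\le C$ on the support of $\Theta_t$. If $k$ is admissible and $\|k\|_{H^2}\le\sqrt N$, then
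\begin{equation}\label{eq:cut1}
\|(\Theta_tF_t-1)\Pi_t\xi[k]\|\le CN^{-1/6}.
\end{equation}
If moreover $\Xi$ is a symmetric function with $\|\Xi-\Pi_t\xi[k]\|\le CN^{-20}$ and $\|\Xi\|_{H^2}\le CN^2$, then
\begin{equation}\label{eq:cut2}
\|F_t\,[i\partial_t-\widetilde H,\Theta_t]\,\Xi\|\le CN^{-2}.
\end{equation}
\end{lemma}

\section{Quadratic evolution and proof of Theorem \ref{th:main}}

We first solve \eqref{eq:Ric} and a smoothed version of it. In the next proposition $\ell\in(0,1/2]$ is a free parameter.

\begin{prop}\label{prop:ric}
Equation \eqref{eq:Ric}, with $B_\ell$ in place of $B$ and datum $D_\ell k_0D_\ell$, has a unique solution $k^\ell\in C([0,T];H^2)\cap C^1([0,T];L^2)$. Equation \eqref{eq:Ric} itself has a unique solution $k\in C([0,T];L^2)$ with datum $k_0$. The kernels $k_t$ and $k^\ell_t$ are admissible, with $\theta$ and $C_*$ independent of $\ell$, and
\begin{equation}\label{eq:kbds}
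\|k^\ell_t\|_{H^1}+\ell\|k_t^\ell\|_{H^2}+\ell\|\partial_tk_t^\ell\|+\ell^{-1}\|k_t^\ell-k_t\|\le C_\eps\ell^{-\eps}.
\end{equation}
\end{prop}

\begin{proof}
Let $L_t=h_t\otimes1+1\otimes h_t$ on $L^2(\R^4)$. By Lemma \ref{lm:AB}, these operators are self-adjoint on $H^2$, and $t\mapsto L_t$ is $C^1$ with values in the bounded operators $H^2\to L^2$. By Kato's theorem \cite{Ka}, such a family generates a unitary propagator $\mathcal U(t,t')$ that is bounded on $H^2$. By duality and interpolation it is bounded on $H^s$ for $|s|\le2$.

For $0\le s\le2$, we claim that
\begin{equation}\label{eq:smooth}
\Big\|\int_0^t\mathcal U(t,t')f(t')\,dt'\Big\|_{H^s}\le C\|f\|_{C^1([0,T];H^{s-2})}.
\end{equation}
Indeed, $\tilde f=(L+i)^{-1}f$ belongs to $C^1([0,T];H^s)$, and $\mathcal Uf=-i\partial_{t'}(\mathcal U\tilde f)+i\,\mathcal U(\partial_{t'}\tilde f+\tilde f)$. Integrating gives \eqref{eq:smooth}, and shows that the integral is continuous in $H^s$.

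The equation for $k=k^\ell$ reads
\begin{equation}\label{eq:mild}
k_t=\mathcal U(t,0)D_\ell k_0D_\ell-i\int_0^t\mathcal U(t,t')\big[B_\ell+Ak+kA^T+k\bar B_\ell k\big]dt' .
\end{equation}
Since $\|k\|_{H^s}$ is comparable to $\|\langle\nabla\rangle^sk\|+\|k\langle\nabla\rangle^s\|$, Lemma \ref{lm:AB} gives
\[
\|Ak+kA^T\|_{H^s}\le C\|k\|_{H^s},\qquad \|k\bar B_\ell k\|_{H^s}\le C\|k\|_\op\|k\|_{H^s}.
\]
The corresponding bilinear estimate and a contraction argument yield a unique local symmetric solution in $H^2$, which is $C^1$ in $L^2$.

Put $Y=1-k\bar k$ and $S=h+A+k\bar B_\ell$. The Riccati equation and its conjugate give $i\partial_tY=SY-YS^*$. Hence $Y_t=V_tY_0V_t^*$, where $V_t$ is the propagator of $S$, a bounded perturbation of $h$. This shows first that $Y_t\ge0$, that is, $\|k_t\|_\op\le1$. Then $\|V_t^{-1}\|\le e^{Ct}$, and so
\[
Y_t\ge e^{-2CT}\big(1-\|k_0\|_\op^2\big).
\]
This gives $\theta<1$, independent of $\ell$. Now \eqref{eq:smooth}, \eqref{eq:mild} and Gr\"onwall's lemma imply
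\[
\|k_t^\ell\|_{H^s}\le C\big(\|D_\ell k_0D_\ell\|_{H^s}+\|B_\ell\|_{C^1H^{s-2}}\big),\qquad s=0,1,2.
\]
By Lemma \ref{lm:AB} and the regularity of $k_0$, the right side is at most $C$, $C_\eps\ell^{-\eps}$ and $C_\eps\ell^{-1-\eps}$, respectively. Thus the solution exists on $[0,T]$, and the equation bounds $\partial_tk^\ell$.

For $\ell'<\ell$, subtract the two equations \eqref{eq:mild}. The data differ by $C_\eps\ell^{1-\eps}$ in $L^2$, and the sources differ by $C\ell$ in $C^1H^{-2}$. Moreover,
\[
\|k^\ell\bar B_\ell k^\ell-k^{\ell'}\bar B_{\ell'}k^{\ell'}\|\le C\ell\|k^\ell\|_{H^1}+C\|k^\ell-k^{\ell'}\| .
\]
Gr\"onwall's lemma gives $\|k^\ell_t-k^{\ell'}_t\|\le C_\eps\ell^{1-\eps}$. The limit as $\ell'\to0$ solves \eqref{eq:Ric} and is admissible. The same estimate proves uniqueness.
\end{proof}

We return to $\ell=N^{-1/3}$ and put $\xi_t=\xi[k_t^\ell]$. The term $N^{-1/2}w^\Wk$ in $\cG$ is not small, because $\|w\|$ can be of order $\sqrt N$. We cancel its singular part with a cubic correction. Let $D=\max(|x_{12}|,|x_{13}|,|x_{23}|)$ and
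\[
w_t^<=\one(D\le\ell_1)\,w_t,\qquad \nu_t=-(1-\Delta)^{-1}w_t^<,\qquad \xi_t^c=N^{-1/2}\nu_t^\Wk\xi_t .
\]

\begin{prop}\label{prop:cubic}
For every $r$,
\begin{equation}\label{eq:xic}
\|\xi^c\|_{2,r}\le C_r,\qquad \|\xi^c\|_{3/2,r}+\|\partial_t\xi^c\|_{0,r}\le C_rN^{-25}.
\end{equation}
With the continuous function $c=-c_0-\frac12\widetilde C(k^\ell)$, we have
\begin{equation}\label{eq:res}
\|(i\partial_t-\cG-c)(\xi+\xi^c)\|_{0,1}\lesssim N^{-1/6}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lm:scat}, $|T^{(3)}|\le C(R+D)^{-2}$. For fixed $x_1$, $D$ is comparable to the length of $y=(x_{21},x_{31})\in\R^4$. Therefore
\begin{equation}\label{eq:wbds}
\|w\|^2\le C\log(1/R)\le CN,\qquad \|w-w^<\|^2\le C\log(1/\ell_1),\qquad \|\nu\|_{H^2}=\|w^<\|\le C\sqrt N .
\end{equation}
By the dual form of Hardy's inequality \eqref{eq:hardy},
\[
\|\nu\|_{H^{3/2}}^2=\|w^<\|_{H^{-1/2}}^2\le C\|D^{1/2}w^<\|^2\le C\int_{|y|\le2\ell_1}\frac{dy}{|y|^3}\le CN^{-50}.
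\]
The same bound holds for $\partial_t\nu$. We also have
\[
\|\nu^\Wk\xi\|_{s,r}\le C_r\big(\|\nu\|_{H^s}\|\xi\|_{0,r+2}+\|\nu\|\|\xi\|_{s,r+2}\big),\qquad \partial_t\xi=\tfrac12(\partial_tk^\ell)^\Wk\xi .
\]
Together with \eqref{eq:gauss} and \eqref{eq:kbds}, this proves \eqref{eq:xic}.

Write $k=k^\ell$. From \eqref{eq:axi} we get $a_xa_y\xi=(k(x,y)+a^*(k_x)a^*(k_y))\xi$. Hence $\widetilde C^\Wk\xi=(\widetilde C(k)+\kappa^\Wk)\xi$, with $\kappa(x,y)=\widetilde C(k_x\otimes_sk_y)$. The Riccati equation for $k$ then gives
\[
\big(i\partial_t-\cQ+\tfrac12\widetilde C(k)\big)\xi=-\tfrac12e^\Wk\xi,\qquad e=Ek+(Ek)^T+(\widetilde B-B_\ell)+(\kappa-k\bar B_\ell k).
\]
By Prop.~\ref{prop:gen} i) and \eqref{eq:kbds}, $\|e\|\lesssim\ell(1+\|k\|_{H^1})\lesssim\ell$. The linear terms in $\cG$ contribute $\lesssim\sqrt N\ell^2=N^{-1/6}$, and $\cR\xi$ contributes $\lesssim N^{-1/2}\ell^{-1}=N^{-1/6}$. Thus
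\begin{equation}\label{eq:res1}
\big\|(i\partial_t-\cG-c)\xi+N^{-1/2}w^\Wk\xi\big\|_{0,1}\lesssim N^{-1/6}.
\end{equation}

Next we apply $i\partial_t-\cG-c$ to $\xi^c$. Since $|c|\le CN^2$, the bounds \eqref{eq:xic}, \eqref{eq:wbds} and Prop.~\ref{prop:gen} show that every term except $-\cK\xi^c$ is $\lesssim N^{-1/2}$. Because $-\Delta\nu=-w^<-\nu$,
\[
-\cK\xi^c=N^{-1/2}(w^<)^\Wk\xi+\xi^c-N^{-1/2}\nu^\Wk\cK\xi ,
\]
and the last two terms are $O(N^{-25})$. Adding this to \eqref{eq:res1} leaves $-N^{-1/2}(w-w^<)^\Wk\xi$, which is $\lesssim N^{-1/2}$ by \eqref{eq:wbds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The statements on $k_t$ are contained in Prop.~\ref{prop:ric}. Define the dressed vector
\[
\Phi_t=\Theta_tF_t\,\Xi_t,\qquad \Xi_t=\Pi_t(\xi_t+\xi_t^c).
\]
For fixed $N$, the functions $\Theta_t$ and $F_t$ lie in $W^{2,\infty}$ and are $C^1$ in time. Hence $\Phi\in C([0,T];H^2)\cap C^1([0,T];L^2)$.

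Lemma \ref{lm:cut} applies. Indeed, $\|k^\ell\|_{H^2}\lesssim N^{1/3}$, and $\|\Pi\xi^c\|\le CN^{-25}$ by Lemma \ref{lm:proj}. Applying \eqref{eq:shift} to $\cK$ gives $\|\Xi\|_{H^2}\le Cd_NN\|\xi+\xi^c\|_{2,1}\le CN^2$.

By \eqref{eq:cut1}, \eqref{eq:gauss} and \eqref{eq:kbds}, the dressing is small in norm:
\begin{equation}\label{eq:undress}
\|\Phi_t-\Pi_t\xi[k_t]\|\le CN^{-1/6}.
\end{equation}
In particular, $\|\Phi_t\|\ge1/C$ by Lemma \ref{lm:proj}. On the other hand, \eqref{eq:Ht} and \eqref{eq:fluct} give $(i\partial_t-H_N)\Phi=(c+i\dot m)\Phi+\mathcal Y$, where
\[
\mathcal Y=\Theta F\,\Pi\,(i\partial_t-\cG-c)(\xi+\xi^c)+F\,[i\partial_t-\widetilde H,\Theta]\,\Xi .
\]
Since $\Theta F\le C$, Lemma \ref{lm:proj}, \eqref{eq:res} and \eqref{eq:cut2} imply $\|\mathcal Y\|\lesssim N^{-1/6}$.

Let $\hat\Phi=\Phi/\|\Phi\|$. As $H_N$ is self-adjoint,
\[
\partial_t\log\|\Phi\|=\mathrm{Im}\,c+\dot m+\mathrm{Im}\langle\hat\Phi,\mathcal Y\rangle/\|\Phi\| ,
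\]
and therefore
\[
\|(i\partial_t-H_N-\mathrm{Re}\,c)\hat\Phi\|\le2\|\mathcal Y\|/\|\Phi\|\lesssim N^{-1/6}.
\]
With $\vartheta_N(t)=\int_0^t\mathrm{Re}\,c$, Duhamel's formula yields $\|e^{-iH_Nt}\hat\Phi_0-e^{i\vartheta_N(t)}\hat\Phi_t\|\lesssim N^{-1/6}$. Finally, by \eqref{eq:undress} we can replace $\hat\Phi$ with $\Psi_N[\ph,k]$ at times $0$ and $t$.
\end{proof}

\section{Central Limit Theorem: Proofs of Lemma \ref{lm:proj} and Theorem \ref{th:clt}}\label{sec:clt}

\begin{proof}[Proof of Lemma \ref{lm:proj}]
Let $O'=O-\langle\ph,O\ph\rangle$ and $W=W(\sqrt N\ph)$. Writing $P_N$ as a Fourier integral, we find
\begin{equation}\label{eq:four}
\langle\Pi_\ph\zeta,e^{is\cO}\Pi_\ph\zeta\rangle=\frac{d_N^2}{2\pi\sqrt N}\int_{|y|\le\pi\sqrt N}I_N(y)\,dy,\qquad I_N(y)=e^{-iy\sqrt N}\langle W\zeta,\Gamma(V)W\zeta\rangle,
\end{equation}
where $\Gamma(V)$ is the second quantization of the unitary $V=e^{i(sO'+y)/\sqrt N}$. The prefactor tends to $(2\pi)^{-1/2}$.

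Up to a phase, $W^*\Gamma(V)W=W(f)\Gamma(V)$ with $f=\sqrt N(V-1)\ph$. In the range of integration, $\|f\|\ge\frac2\pi|y|-|s|\|O'\|$. Using $[a(f),W(f)]=\|f\|^2W(f)$ twice, we get
\[
|\langle\zeta_1,W(f)\zeta_2\rangle|\le C(1+\|f\|^2)^{-1}\|\zeta_1\|_{0,1}\|\zeta_2\|_{0,1}.
\]
Hence $|I_N(y)|\le C_s(1+y^2)^{-1}\|\zeta\|^2_{0,1}$. For $s=0$, this proves i).

Now let $\zeta=\xi[k]$ and $\phi(f)=a^*(f)+a(f)$. By \eqref{eq:shift},
\[
I_N(y)=\big\langle\zeta,\exp\big(i\phi((sO'+y)\ph)+iN^{-1/2}d\Gamma(sO'+y)\big)\zeta\big\rangle .
\]
We have $\|\cN e^{i\phi(f)}\zeta\|\le C(1+\|f\|^2)\|\zeta\|_{0,1}$. By Duhamel's formula, dropping the second term in the exponent therefore costs at most $C_sN^{-1/2}(1+|y|)^3$.

The vector $\zeta$ is quasi-free, with one-particle density matrix $k\bar k(1-k\bar k)^{-1}$ after normalization, and $\phi(f)\zeta=a^*(f+k\bar f)\zeta$. So
\[
\langle\zeta,e^{i\phi(f)}\zeta\rangle=\|\zeta\|^2e^{-\cV_k(f)/2}.
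\]
The real quadratic form $\cV_k$ satisfies $(1-\theta)^2\|f\|^2\le\cV_k(f)\le4(1-\theta^2)^{-1}\|f\|^2$. We insert these facts in \eqref{eq:four}, use the bound $C_s(1+y^2)^{-1}$ for large $|y|$, and compute the Gaussian integral over $y$. This gives ii). The lower bound follows by taking $s=0$, since $\|\zeta\|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Let $q=1-|\ph_t\rangle\langle\ph_t|$ and $\Psi=\Psi_N[\ph_t,k_t]$. The operator $d\Gamma(q)$ commutes with $P_N$ and with $W_t$. By Lemma \ref{lm:proj} and \eqref{eq:gauss}, $\|d\Gamma(q)\Psi\|\le C$, so $\|q_1\Psi\|^2\le C/N$. With \eqref{eq:main},
\[
1-\langle\ph_t,\gamma_{N,t}\ph_t\rangle=\|q_1\psi_{N,t}\|^2\lesssim N^{-1/3}.
\]
Since $e^{is\cO_{N,t}}$ is unitary, \eqref{eq:main} also lets us replace $\psi_{N,t}$ with $\Psi$ in the characteristic function. The claim follows by dividing Lemma \ref{lm:proj} ii) by its value at $s=0$.
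\end{proof}

\section{Control of the Jastrow factor and proof of Lemma \ref{lm:cut}}\label{sec:cut}

By Lemma \ref{lm:scat} and \eqref{eq:ass}, $\alpha|K|\le C$, and
\begin{equation}\label{eq:K1}
\|K_1\|_1\le C\ell^2,\qquad\|K_1\|_2\le C\ell,\qquad\|\nabla^jK_1\|_\infty\le C\ell_0^{-j}\log N\quad(j=0,1,2).
\end{equation}
The function $K-K_1$ is supported in $|x|\le2\ell_0$, so $|\log F-X|\le CZ$. On the support of $\Theta$ we have $X^2\le2$ and $Z\le2n_0^2$, and thus $F\le C$. It also follows that
\begin{equation}\label{eq:TF}
|\Theta F-1|\le C\big(|X|+\one(Z>0)\big).
\end{equation}
All derivatives of $\Theta$ vanish outside $\mathcal B=\{|X|\ge1\}\cup\{Z\ge n_0^2\}$. We show that $\mathcal B$ has very small weight in the vector $\Pi\xi$, where $\xi=\xi[k]$.

\medskip
{\it Moments of $X$.} Apply \eqref{eq:shift} to $T=\frac\beta2K_1(x_{12})$. The term with $p=q=0$ equals $m_t$. By \eqref{eq:K1}, the terms with $p+q=1$, $p+q=2$ and $p+q\ge3$ have norms at most $C\sqrt N\ell^2$, $C\ell$ and $CN^{-1/2}\log N$, respectively, as operators between $L^2$ spaces. By \eqref{eq:wick},
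\[
\|W^*XW\zeta\|_{0,r}\le C_rN^{-1/6}\|\zeta\|_{0,r+3}.
\]
Since $X$ commutes with $P_N$, iteration and Lemma \ref{lm:proj} give
\begin{equation}\label{eq:Xmom}
\|X^n\Pi\xi\|\le C_nN^{-n/6}\qquad(n\ge1).
\end{equation}

{\it Close particles.} Let $I$ be the set of indices $j$ such that $|x_{ji}|\le8\ell_0$ for some $i<j$. If $Z>0$, then $|I|\ge1$. If $|I|<n$, then $Z<n^2$. To see this, note that only an index $j\in I$ can have a neighbour $i<j$ within distance $4\ell_0$. All such neighbours but the first belong to $I$, so there are at most $n$ of them.

The set $\{|I|\ge n\}$ is covered by at most $N^{2n}$ sets of the form
\[
\bigcap_{m=1}^n\{|x_{j_m}-x_{i_m}|\le8\ell_0\},\qquad j_1>\dots>j_n,\quad i_m<j_m .
\]
The variable $x_{j_m}$ occurs in none of the later conditions. We can therefore apply $\int_{|x-y|\le8\ell_0}|f(x)|^2dx\le C\ell_0\|f\|_{H^1}^2$ successively in $x_{j_1},\dots,x_{j_n}$. By symmetry,
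\[
\|\one(|I|\ge n)\Pi\xi\|^2\le C_nN^{2n}\ell_0^n\,\|\langle\nabla_1\rangle\cdots\langle\nabla_n\rangle\Pi\xi\|^2 .
\]
The last squared norm is at most
\[
C_nN^{-n}d_N^2\int\|\langle\nabla_{x_1}\rangle\cdots\langle\nabla_{x_n}\rangle\,a_{x_1}\cdots a_{x_n}W\xi\|^2\,dx_1\dots dx_n .
\]
By \eqref{eq:axi}, $W^*a_{x_1}\cdots a_{x_n}W\xi$ is a finite sum of products applied to $\xi$. In each product every variable occurs exactly once, in a factor $\sqrt N\ph(x)$, $a^*(k_x)$ or $k(x,x')$. Since $\|k\|_{H^2}\le\sqrt N$, the integral is at most $C_nN^n$. Thus
\begin{equation}\label{eq:Imom}
\|\one(|I|\ge n)\Pi\xi\|^2\le C_nN^{1/2-n}.
\end{equation}

{\it Conclusion.} The bound \eqref{eq:cut1} follows from \eqref{eq:TF}, together with \eqref{eq:Xmom} and \eqref{eq:Imom} for $n=1$. Taking $n=120$ in \eqref{eq:Xmom} and $n=n_0$ in \eqref{eq:Imom}, we obtain $\|\one_{\mathcal B}\Xi\|\le CN^{-20}$.

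It remains to estimate
\[
[i\partial_t-\widetilde H,\Theta]\,\Xi=\Big(i\partial_t\Theta+\Delta\Theta+i\alpha\sum_{j\ne k}\bb_{jk}\cdot(\nabla_j-\nabla_k)\Theta\Big)\Xi+2\nabla\Theta\cdot\nabla\Xi .
\]
This function is supported where $F\le C$. We have $|\partial_t\Theta|\le CN$, $|\nabla_j\Theta|\le CN^4$ and $|\nabla_j\nabla_k\Theta|\le CN^8$. As $\Theta$ is symmetric, $(\nabla_j-\nabla_k)\Theta$ vanishes at $x_j=x_k$, so it is bounded by $CN^8|x_{jk}|$. Since $|\bb(x)|\le C/|x|$, the bracket is at most $CN^9\one_{\mathcal B}$, and it contributes $CN^{-11}$. For the last term, an integration by parts gives
\[
\int|\nabla\Theta|^2|\nabla\Xi|^2\le\int_{\mathcal B}|\Xi|\Big(|\nabla\Theta|^2|\Delta\Xi|+\big|\nabla|\nabla\Theta|^2\big|\,|\nabla\Xi|\Big)\le CN^{14}\|\one_{\mathcal B}\Xi\|\,\|\Xi\|_{H^2}\le CN^{-4}.
\]
This proves \eqref{eq:cut2}. \qed

\section{Generator of fluctuation dynamics: proof of Prop.~\ref{prop:gen}}\label{sec:gen}

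Since $\|\ph_t\|=1$ and $i\partial_t\ph=h\ph$,
\begin{equation}\label{eq:dW}
W^*(i\partial_tW)=\sqrt N\big(a^*(h\ph)+a(h\ph)\big)+N\langle\ph,h\ph\rangle .
\end{equation}
We expand $W^*\widetilde HW$ with \eqref{eq:shift}. The contribution of $T^{(3)}_{3,0}$ is $N^{-1/2}w^\Wk$. Let $\cR$ be the sum of the other terms with $p+q\ge3$, and let $\cQ$ be the sum of the terms with $p+q=2$.

We use three Hardy inequalities:
\begin{align}
\||y|^{-1}f\|&\le\|\nabla f\| &&\text{for odd $f$ on }\R^2,\label{eq:odd}\\
\||y|^{-s}f\|&\le C\|f\|_{H^s} &&\text{on $\R^d$, for }0\le s<d/2,\label{eq:hardy}\\
\|(\epsilon+|y|)^{-d/2}f\|&\le C\log(1/\epsilon)\|f\|_{H^{d/2}} &&\text{on $\R^d$, for }0<\epsilon\le1/2.\label{eq:loghardy}
\end{align}
The first is Poincar\'e's inequality on circles, and the second is the fractional Hardy inequality \cite{Her}. For the third, split $f$ at frequency $1/\epsilon$. The high part has $L^2$ norm at most $\epsilon^{d/2}\|f\|_{H^{d/2}}$. The low part is pointwise at most $C(\log(1/\epsilon))^{1/2}\|f\|_{H^{d/2}}$, and the weight has $L^2$ norm at most $C(\log(1/\epsilon))^{1/2}$ on the unit ball and is bounded outside it.

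\medskip
{\it Terms of degree at least three.} If $f(x_1,x_2)$ is symmetric, then $(\nabla_1-\nabla_2)f$ is odd in $x_{12}$. By Lemma \ref{lm:scat}, $|\bb|\le C/|x|$ and $|U|\le C(\ell+|x|)^{-2}$. So \eqref{eq:odd} and \eqref{eq:loghardy} give
\[
\|T^{(2)}f\|\lesssim\|f\|_{H^2}+\ell^{-1}\|f\|_{H^1}.
\]
The same bound holds for every $T^{(2)}_{p,q}$, and the prefactor in \eqref{eq:shift} is at most $CN^{-1/2}$.

For the three-body term, recall that $|T^{(3)}|\le C(R+D)^{-2}\le C|x_{13}|^{-1/2}D^{-3/2}$. By Cauchy--Schwarz in $x_3$ and \eqref{eq:hardy} with $d=4$,
\[
\Big\|\int\bar\ph(x_3)\,T^{(3)}f\,dx_3\Big\|\le C\|D^{-3/2}f\|\le C\|f\|_{H^{3/2}} .
\]
Therefore
\begin{equation}\label{eq:T3}
\|T^{(3)}_{p,q}f\|\le C\|f\|_{H^{3/2}}\qquad\text{for }p\le2 .
\end{equation}
For $(p,q)=(3,1)$ the prefactor is $CN^{-1}$, and
\[
\|T^{(3)}_{3,1}f\|^2\le C\|f\|^2\sup_{x_1}\int\frac{\rho(x_2)\rho(x_3)}{(R+D)^4}\,dx_2dx_3\le CN\|f\|^2 .
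\]
For $p=3$ and $q\ge2$ the prefactor is at most $CN^{-3/2}$. Here \eqref{eq:loghardy}, with $d=4$ and $\epsilon=R$, gives $\|T^{(3)}_{3,q}f\|\le CN\|f\|_{H^2}$. With \eqref{eq:wick}, these estimates prove iii).

\medskip
{\it Terms of degree at most two.} These are determined by the Taylor expansion of the symbol
\[
\widetilde\cE(u,v)=\int\Big[-v\Delta u-2i\beta\,v\,(\bb*n)\cdot\nabla u+\beta\,n\,(U*n)+\beta^2n\,(\bb*n)\cdot(\bb*n)\Big],\qquad n=uv,
\]
at $u=\ph+\eta$, $v=\bar\ph+\eta'$. Indeed, the term of degree $p$ in $\eta'$ and $q$ in $\eta$ is the sum over $m$ of $\binom mp\binom mq\int\eta'^{\otimes p}\,T^{(m)}_{p,q}\,\eta^{\otimes q}$, where $T^{(1)}=-\Delta$.

Let $\cE(u,v)$ be the same expression with $\ba$ in place of $\bb$ and $2\pi\lambda\delta$ in place of $U$. Put $n'=n-\rho$. Since $\ba$ is divergence free,
\[
\cE(u,v)=\int\Big[v(-i\nabla+\bA)^2u+2\beta\,\sG n'\cdot v(-i\nabla+\bA)u+\beta^2n\,\sG n'\cdot\sG n'+2\pi\beta\lambda n^2\Big].
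\]
Up to gradients, which do not contribute, the terms of degree zero and one in $v(-i\nabla+\bA)u$ are $\bJ$ and $\bd\eta'+\bar\bd\eta$. Let $n_1=\bar\ph\eta+\ph\eta'$. Using $\sG^T=-\sG$, we see that the linear part of $\cE$ is $\int(\eta'h\ph+\overline{h\ph}\,\eta)$. It is cancelled by \eqref{eq:dW}. The quadratic part is
\begin{multline*}
\int\Big[\eta'h\eta+2\beta\,\sG n_1\cdot(\bd\eta'+\bar\bd\eta)+\beta^2\rho\,\sG n_1\cdot\sG n_1+2\pi\beta\lambda n_1^2\Big]\\
=\int\Big[\eta'(h+A)\eta+\tfrac12\eta'B\eta'+\tfrac12\eta\bar B\eta\Big].
\end{multline*}

It remains to expand $\widetilde\cE-\cE$. Put $\be=\bb-\ba$, $\bc=\bb+\ba$ and $U'=U-2\pi\lambda\delta_\ell$. Then
\begin{equation}\label{eq:diff}
\widetilde\cE-\cE=\int\Big[-2i\beta\,v\,(\be*n)\cdot\nabla u+\beta\,n\,\big(2\pi\lambda(\delta_\ell-\delta)+U'\big)*n+\beta^2n\,(\be*n)\cdot(\bc*n)\Big].
\end{equation}
The field $\be$ is odd, $\delta_\ell$ is radial, and $|\bc|\le C/|x|$. Lemma \ref{lm:scat} and the Hardy--Littlewood--Sobolev inequality therefore give
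\begin{equation}\label{eq:tools}
\begin{aligned}
\|\be*f\|_\infty&\le C\ell^2\|\nabla f\|_\infty, & \|\be*f\|&\le C\ell\|f\|,\\
\|(\delta_\ell-\delta)*f\|_\infty&\le C\ell^2\|\nabla^2f\|_\infty, & \|(\delta_\ell-\delta)*f\|&\le C\ell\|\nabla f\|,\\
\|U'*f\|_\infty&\lesssim\ell^2\|f\|_{L^1\cap L^\infty}, & \|U'*f\|_\infty&\le C\ell\|f\|,\\
\|\bc*f\|_\infty&\le C\|f\|_{L^1\cap L^\infty}, & \|f_1\,\bc*(f_2\eta)\|&\le C\|f_1\|_4\|f_2\|_4\|\eta\| .
\end{aligned}
\end{equation}
By the left column, the functions
\begin{equation}\label{eq:list}
\be*\rho,\quad\be*\nabla\rho,\quad\be*(\bar\ph\nabla\ph),\quad\be*(\rho\,\bc*\rho),\quad\bc*(\rho\,\be*\rho),\quad(\delta_\ell-\delta)*\rho,\quad U'*\rho
\end{equation}
are $\lesssim\ell^2$ in $L^\infty$.

Consider the linear terms of \eqref{eq:diff}, and integrate by parts in the one that contains $\nabla\eta$. Each of them pairs $\eta$ or $\eta'$ with a function from \eqref{eq:list} times a function bounded in $L^2$. Hence $\|f_\pm\|\lesssim\ell^2$.

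The quadratic terms of \eqref{eq:diff} that contain at least one $\eta$ are of two kinds. In the first kind, the kernel $\be$, $\delta_\ell-\delta$ or $U'$ enters through a function in \eqref{eq:list}. In the second kind, it links the two perturbations, and the right column of \eqref{eq:tools} gives a factor $\ell$. For example,
\[
\Big|\int\rho\,(\be*\ph\eta')\cdot(\bc*\bar\ph\eta)\Big|\le C\ell\|\eta'\|\|\eta\| .
\]
At most one derivative appears. In the first term of \eqref{eq:diff} it acts on $\eta$ or $\ph$, and for $\delta_\ell-\delta$ we can choose to place it on $\eta$. So the mixed terms are $\lesssim\ell\|\eta'\|\|\eta\|_{H^1}$, which is the bound on $E$. The terms quadratic in $\eta$, after polarization, give the bound on $\widetilde C$ with $\bar B$ in place of $\bar B_\ell$. By Lemma \ref{lm:AB}, the difference $\bar B-\bar B_\ell$ obeys the same bound.

In the terms quadratic in $\eta'$, the kernel $\delta_\ell-\delta$ changes $B$ into $B_\ell$. The remaining terms give
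\begin{align*}
(\widetilde B-B_\ell)(x,y)={}&-2i\beta\,\be(x-y)\cdot\big(\nabla\ph(x)\ph(y)-\ph(x)\nabla\ph(y)\big)+2\beta\,\ph(x)U'(x-y)\ph(y)\\
&+\beta^2\ph(x)\ph(y)\,\be(x-y)\cdot\big((\bc*\rho)(x)-(\bc*\rho)(y)\big)\\
&+\beta^2\ph(x)\ph(y)\,\bc(x-y)\cdot\big((\be*\rho)(x)-(\be*\rho)(y)\big)\\
&+\beta^2\ph(x)\ph(y)\big(\Lambda(x,y)+\Lambda(y,x)\big),
\end{align*}
where $\Lambda(x,y)=\int\rho(z)\,\be(z-x)\cdot\bc(z-y)\,dz$. By Lipschitz continuity, the two terms containing $\be(x-y)$ are at most $C\one(|x-y|\le2\ell)(|\ph(x)|+|\nabla\ph(x)|)$. The term containing $\bc(x-y)$ is at most $C\ell^2|\ph(x)\ph(y)|$, and $\|U'\|\le C\ell$. Finally, Young's inequality with $1/s+1/s'=3/2$ and $s>1$ close to $1$ gives
\[
\sup_y\|\Lambda(\cdot,y)\|\le C\|\be\|_s\sup_y\big\|\rho\,|\cdot-y|^{-1}\big\|_{s'}\le C_s\,\ell^{2/s-1}.
\]
Thus $\|\widetilde B-B_\ell\|\lesssim\ell$, and i) is proved.

For ii), note that $c_0=N(\widetilde\cE(\ph,\bar\ph)-\langle\ph,h\ph\rangle)=O(N)$. The functional $\widetilde C$ is a combination of $T^{(2)}_{0,2}$ and $T^{(3)}_{0,2}$. The latter is bounded by \eqref{eq:T3}. For the former, \eqref{eq:hardy} with $d=2$ gives
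\[
|\langle\ph^{\otimes2},T^{(2)}f\rangle|\le C\big\||x_{12}|^{-1/2}\ph^{\otimes2}\big\|\,\big\||x_{12}|^{-1/2}\nabla f\big\|+C\ell^{-2}\|f\|\le CN\|f\|_{H^{3/2}}.
\]
Moreover, $h+\Delta+A+E$ is bounded from $H^1$ to $L^2$, and $\|\widetilde B\|\le C\ell^{-1}$. Now ii) follows from \eqref{eq:wick}. Continuity in $t$ holds because all terms are multilinear in $\ph_t$ and $\bar\ph_t$. \qed

\appendix
\section{Properties of $\tau$, $K$, $U$, $T^{(3)}$, $A_t$, $B_t$}

The bound on $T^{(3)}$ below adapts the three-body estimate of \cite{LR} to the complex field $\bb$.

\begin{lemma}\label{lm:scat}
Assume \eqref{eq:ass} and $|\lambda-\lambda_N|\le M\ell^2$. For large $N$, \eqref{eq:tau} has a solution on $(0,1]$, and the following bounds hold.
\begin{itemize}
\item[i)] $K$ is supported in $|x|\le2\ell$, and there $|K(x)|\le C\big(1+\log(2\ell/\max(|x|,R))\big)$.
\item[ii)] $|\nabla K|+|\bb|\le C(R+|x|)^{-1}$, $\ |\nabla^2K|+|\nabla\bb|\le C(R+|x|)^{-2}$, and $|\bb-\ba|\le C|x|^{-1}\one(|x|\le2\ell)$.
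\item[iii)] $|U-2\pi\lambda\delta_\ell|\le C\ell^2|x|^{-2}\one(|x|\ge\ell)$.
\item[iv)] $|T^{(3)}|\le C(R+D)^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s=r/R\le1$, equation \eqref{eq:tau} becomes
\[
\tau(s)=\frac g2s^2+\alpha\int_0^s\big(u^4-\tau(u)^2\big)\frac{du}u .
\]
For small $\alpha$, this is a contraction on a ball for the norm $\sup|\tau(s)|/s^2$. In the original variable we get $|\tau|+|r\tau'|\le Cr^2/R^2$ and $\tau(R)=g/2+O(\alpha)$. For $r\ge R$ the equation is $r\tau'=\alpha(1-\tau^2)$, and its solution is
\[
\tau(r)=\frac{\tau(R)+\tanh(\alpha\log(r/R))}{1+\tau(R)\tanh(\alpha\log(r/R))}.
\]
For $r\le1$, the hyperbolic tangent lies in $[0,\tanh(\beta\omega)]$. By \eqref{eq:ass}, the denominator is bounded below for large $N$. Hence $|\tau|\le C$ and $|r\tau'|\le C\alpha$ on $[R,1]$, and $\tau(1)=\lambda_N+O(\alpha)$. It follows that $|\tau-\lambda|\le C\ell^2$ on $[\ell,2\ell]$.

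Parts i) and ii) now follow from $\nabla K=-\tau\chi_\ell\,x/r^2$, where $\chi_\ell=\chi(r/\ell)$, and from $R\le\ell$. Since $\Delta K=-(\tau\chi_\ell)'/r$, equation \eqref{eq:tau} gives $U=0$ for $r<\ell$. For $r>\ell$,
\[
U=2\pi\tau\,\delta_\ell+\frac\alpha{r^2}\big[1-\tau^2\chi_\ell^2-\chi_\ell(1-\tau^2)\big],
\]
which proves iii).

For iv), we may assume that $|x_{12}|$ is the smallest of the three distances, so that $|x_{13}|,|x_{23}|\ge D/2$. If $|x_{12}|\ge D/4$, the claim follows from the bound on $|\bb|$. Otherwise we write
\[
3\beta^{-2}T^{(3)}=\bb_{12}\cdot(\bb_{13}-\bb_{23})+\bb_{31}\cdot\bb_{32}.
\]
By the mean value theorem, $|\bb_{13}-\bb_{23}|\le C|x_{12}|(R+D)^{-2}$, and iv) follows.
\end{proof}

\begin{lemma}\label{lm:AB}
Let $\ph$ be as in Theorem \ref{th:main}, and let $0\le\ell'\le\ell\le1/2$, where $B_0=B$. All bounds are uniform on $[0,T]$.
\begin{itemize}
\item[i)] $\ph$ and $\bd$ are bounded in $C^1([0,T];H^5)$. The real functions $\bA$ and $\ba*\bJ$ are bounded in $C^1([0,T];W^{4,\infty})$.
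\item[ii)] $A$ is self-adjoint and bounded on $H^s$ for $0\le s\le2$. The kernel $B_\ell$ is symmetric, $\|B_\ell\|_\op\le C$, and $\|(B_\ell-B_{\ell'})\eta\|\le C\ell\|\eta\|_{H^1}$. Both operators depend continuously on $t$.
\item[iii)] As kernels on $\R^4$, $\|B_\ell\|_{C^1H^{-2}}\le C$ and $\|B_\ell-B_{\ell'}\|_{C^1H^{-2}}\le C\ell$. For $\ell>0$, $\|B_\ell\|_{C^1H^{-1}}\le C_\eps\ell^{-\eps}$ and $\|B_\ell\|_{C^1L^2}\le C\ell^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\ba*f\|_\infty\le C\|f\|_{L^1\cap L^4}$, and derivatives commute with convolution. Hence $\bA$ and $\ba*\bJ$ are continuous in $W^{6,\infty}$, and \eqref{eq:CSS} gives $\ph\in C^1([0,T];H^6)$. Differentiating $\bd$, $\bA$ and $\ba*\bJ$ in time proves i).

By the Hardy--Littlewood--Sobolev inequality, $\|f_1\sG f_2\|_\op\le C\|f_1\|_4\|f_2\|_4$. Leibniz' rule extends the boundedness to $H^2$ if $f_1,f_2\in H^5$, and interpolation gives the intermediate spaces. We apply this to \eqref{eq:AB}, writing $\rho=\bar\ph\ph$ in the terms with two factors $\sG$. The operator $D_\ell$ has Fourier multiplier $\mu(\ell p)$, where $\mu$ is a Schwartz function with $|\mu|\le1$ and $|1-\mu(p)|\le C\min(1,|p|^2)$. This proves ii).

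The kernel of $B_\ell-4\pi\beta\lambda\,\ph D_\ell\ph$ is
\[
2\beta\,\ba(x-y)\cdot\big(\bd(x)\ph(y)-\ph(x)\bd(y)\big)+2\beta^2\ph(x)\ph(y)\int\rho(z)\,\ba(z-x)\cdot\ba(z-y)\,dz .
\]
The first term is in $L^2(\R^4)$. For $|x-y|\le1$ this follows from the Lipschitz continuity of $\ph$ and $\bd$, and for $|x-y|>1$ from $|\ba|\le1$. In the second term, the integral is bounded in $L^4(dx)$, uniformly in $y$, by the Hardy--Littlewood--Sobolev inequality. So this term is in $L^2(\R^4)$ as well. The time derivatives are bounded in the same way.

Finally, let $\mathfrak m(p)$ be a Fourier multiplier, $0\le s\le2$ and $f_1,f_2\in H^5$. Since multiplication by $f_1$ is bounded on $H^{-s}$,
\[
\|f_1\mathfrak m f_2\|_{H^{-s}(\R^4)}\le\|\langle\nabla\rangle^{-s}f_1\mathfrak m f_2\|\le C\|\langle p\rangle^{-s}\mathfrak m\|_{L^2(\R^2)} .
\]
We take $f_1,f_2\in\{\ph,\partial_t\ph\}$, and $\mathfrak m=\mu(\ell p)$ or $\mathfrak m=\mu(\ell p)-\mu(\ell'p)$. This gives iii).
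\end{proof}

\end{document}
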